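\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\def\supp{\operatorname{supp}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\E{\mathcal E}
\def\N{\mathcal N}
\def\<{\langle}
\def\>{\rangle}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\up{u_{\mathrm p}}
\def\wpp{w_{\mathrm p}}
\def\rL{\rho_{\mathrm L}}
\def\rS{\rho_{\mathrm S}}

\title[The 1D cubic NLS with long-range potentials]{Modified scattering for the one-dimensional cubic NLS with long-range potentials: low frequencies, slow decay and large data}
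\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the final state problem for the one-dimensional cubic nonlinear Schr\"odinger equation, of either sign, with a long-range potential. Kawamoto and Mizutani solved it for small scattering data whose Fourier transform vanishes near the origin, when the long-range and short-range parts of the potential decay at rates greater than $1/2$ and $3/2$. For small data we construct scattering solutions with no condition at low frequencies, for all decay rates greater than $0$ and $1$, and for any positive Sobolev regularity of the Fourier transform. The proof uses a correction of the relative mass built from the Zakharov--Shabat system. In a second theorem we remove the smallness assumption, and prove uniqueness, when the Fourier transform vanishes to a finite order at the origin and the short-range rate exceeds $3/2$. No spectral assumption is made.
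\end{abstract}

\maketitle

\section{Introduction}
We consider the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_tu-Hu=F(u),\qquad x\in\R,\quad t\in\R,
\end{equation}
where $H=H_0+V$, $H_0=-\frac12\partial_x^2$, $V$ is real and $F(u)=\lambda|u|^2u$. We take $\lambda=\pm1$; every real $\lambda\ne0$ reduces to this case on multiplying $u$ by a constant. The final state problem asks for a solution which approaches, as $t\to\infty$, a profile $\up$ determined by a given scattering datum $u_+$.

For long-range $V$, Kawamoto and Mizutani \cite{KM} solved this problem under three restrictions: $\widehat{u_+}$ vanishes near the origin, $V$ does not decay too slowly, and $\|\widehat{u_+}\|_{L^\infty}$ is small. Our first theorem removes the first two restrictions together. Our second theorem removes the third. We work with the following potentials.

\begin{assumption}\label{A}
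$V=V^{\mathrm S}+V^{\mathrm L}+V^{\mathrm C}$, where the three parts are real and satisfy:
\begin{itemize}
\item $V^{\mathrm S}$ is measurable and $|V^{\mathrm S}(x)|\lesssim\<x\>^{-\rS}$ with $\rS>1$.
\item $V^{\mathrm L}\in C^K(\R)$ and $|\partial_x^kV^{\mathrm L}(x)|\lesssim\<x\>^{-\rL-k}$ for $0\le k\le K$, with $\rL>0$. Here $K\in\{2,3,4\}$, and $K=2$ suffices unless we say otherwise.
\item $V^{\mathrm C}\in L^2(\R)$ has compact support.
\end{itemize}
\end{assumption}

This includes $Z\<x\>^{-\rL}+V^{\mathrm C}$ for all $Z\in\R$ and all $\rL>0$, so $H$ may have infinitely many eigenvalues.

To define the profile, fix $\rho,\sigma\in(0,1]$ with $\rho<\rL$ and $\sigma<\rS-1$. Then fix $\beta$ so small that
\begin{equation}\label{beta}
0<\beta<\rho/4,\qquad(1-\beta)(\rL+4)>\rho+4,\qquad(1-\beta)\rS\ge1+\sigma.
\end{equation}
Let $\chi\in C^\infty(\R)$ be even and nondecreasing in $|x|$, with $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$. The effective potential
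$$
W(t,x)=\chi(2t^{\beta-1}x)V^{\mathrm L}(x)
$$
equals $V^{\mathrm L}$ for $|x|\ge t^{1-\beta}$. This region eventually contains every ray of nonzero velocity.

\begin{proposition}\label{HJ}
For some $T_1\ge3$ there is a real function $\Psi\in C^1([T_1,\infty)\times\R)$, with $K$ continuous derivatives in $x$, such that
$$
-\partial_t\Psi=\tfrac12(\partial_x\Psi)^2+W,\qquad
\Big|\partial_x^k\Big(\Psi-\frac{x^2}{2t}\Big)\Big|\lesssim t^{1-\rho-k}\quad(1\le k\le K).
$$
\end{proposition}

This is a variant of the standard construction in \cite{DG,KM}, and is proved in Appendix \ref{app}. We write $\ph=\widehat{u_+}$ for the unitary Fourier transform of $u_+$. As in \cite{KM}, we set
\begin{equation}\label{profile}
\up(t,x)=(it)^{-1/2}e^{i\Psi(t,x)}\wpp(t,x/t),\qquad\wpp=e^{-i\lambda|\ph|^2\log t}\ph .
\end{equation}
Throughout, $\|\cdot\|$ and $\|\cdot\|_\infty$ are the norms of $L^2(\R)$ and $L^\infty(\R)$. Our main result is the following.

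\begin{theorem}\label{main}
There is an absolute constant $\ep_0>0$ with the following property. Let $V$ satisfy Assumption \ref{A}, and let $0<s\le2$ and $0<\theta<\min\{\sigma,\beta/2,\rho s/4\}$. If $u_+\in H^1(\R)$, $\ph\in H^s(\R)$ and $\|\ph\|_\infty\le\ep_0\theta$, then \eqref{NLS} has a solution $u\in C(\R;H^1(\R))$ such that, as $t\to\infty$,
$$
\|u(t)-\up(t)\|\lesssim t^{-\theta/2},\qquad\Big\|\partial_xu(t)-i\frac xt\up(t)\Big\|\to0 .
$$
If $s\ge1$, so that $\up(t)\in H^1$, then $\|u(t)-\up(t)\|_{H^1}\to0$.
\end{theorem}

In the second result the size of the datum is arbitrary.

\begin{theorem}\label{large}
Let $V$ satisfy Assumption \ref{A} with $\rS>3/2$, and let $1/2<\delta\le\sigma$. Let $u_+\in H^1(\R)$, $\ph\in H^{2\delta}(\R)$ and $|\xi|^{-\delta/\beta}\ph\in L^2(\R)$.
\begin{enumerate}
\item If $\delta\le\rho$, then \eqref{NLS} has a solution $u\in C(\R;H^1(\R))$ with $\|u(t)-\up(t)\|_{H^1}\to0$ and
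\begin{equation}\label{rate}
\|u(t)-\up(t)\|\lesssim t^{-\delta}(\log t)^2,\qquad t\to\infty .
\end{equation}
It is the only $H^1$ solution with $\|u(t)-\up(t)\|=O(t^{-\delta'})$ for some $\delta'>1/2$.
\item Suppose in addition that $K\ge3$, that $V^{\mathrm S}\in C^1$ with $|\partial_xV^{\mathrm S}|\lesssim\<x\>^{-\rS}$, and that $\xi\ph\in H^{2\delta}$. Then \eqref{rate} holds in the $H^1$ norm.
\item If $K=4$, the existence statement in {\rm(1)} holds for every $\rho>0$, with $\min\{\delta,\rho\}$ in place of $\delta$ in \eqref{rate}. The uniqueness statement holds with $\up$ replaced by the refined profile given by \eqref{refined}.
\end{enumerate}
\end{theorem}

The slower rate in Theorem \ref{main} cannot be replaced by \eqref{rate}.

\begin{proposition}\label{obstruction}
Let $V$ satisfy Assumption \ref{A} and not vanish almost everywhere. If $\ph\in H^1$ and $\ph(0)\ne0$, then no $H^1$ solution of \eqref{NLS} satisfies $\|u(t)-\up(t)\|=o(t^{-1/2})$.
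\end{proposition}

\begin{proof}
By Proposition \ref{HJ}, $\partial_x\Psi$ and $\partial_t\Psi$ tend to zero locally uniformly in $x$. Also $\ph$ is H\"older continuous. For such a solution we would therefore have $z_n(t,x):=u(n+t,x)/\up(n,0)\to1$ in $L^\infty([0,1];L^2_{\rm loc})$. Since $u$ is bounded and $\up(n,0)\to0$, the cubic term in the equation for $z_n$ tends to zero in $L^1_{\rm loc}$. Thus the constant $1$ solves the linear equation, which forces $V=0$.
\end{proof}

For $V=0$, the final state problem was solved for small data by Ozawa \cite{Oz}, and Hayashi and Naumkin \cite{HN} lowered the regularity to $\ph\in H^s$, $s>1/2$. Large data of finite regularity were treated by Kawamoto and Mizutani \cite{KM2} in the defocusing case with $s>1$, and recently by Shen and Wu \cite{SW} for both signs and $s>1/2$. The range $0<s\le1/2$ of Theorem \ref{main} appears to be new even for $V=0$. For the Cauchy problem with rapidly decaying potentials, see \cite{GPR,CP}.

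Long-range potentials were first treated in \cite{KM0}, in dimensions two and three and under a repulsivity condition. In dimension one the only earlier result we know is that of \cite{KM}. It gives existence, uniqueness and the $H^1$ rate $t^{-\delta}(\log t)^b$, $b>2$, under the hypotheses of Theorem \ref{large}\,(2), which require $\rL>1/2$ and $\rS>3/2$. It assumes moreover that $\|\ph\|_\infty$ is small and that $\supp\ph\subset\{|\xi|\ge c_0\}$ for some $c_0>0$. The removal of the support condition is raised in the introduction of \cite{KM}, and the large data problem in that of \cite{KM2}.

The contraction argument of \cite{KM} needs an error which decays faster than $t^{-1/2}$, so by Proposition \ref{obstruction} it cannot reach $\ph(0)\ne0$. Nor do we have a dispersive estimate for the slow part of the solution, which interacts with the bound states. We prove instead an $L^2$ stability estimate which requires no decay of $\|u\|_\infty$. If $U$ is an approximate solution, then $\|u-U\|^2=\|u\|^2+\|U\|^2-2\Re\<u,U\>$. We replace $\<u,U\>$ by a nonlinear pairing, obtained by solving the Zakharov--Shabat system \cite{ZS} on the length scale $t^{1/2}$. The time derivative of the new functional is at most \emph{quadratic} in $u-U$. Although \eqref{NLS} is not integrable, the Lax pair is needed only near the support of $U$, where the effect of $V$ is absorbed by $\Psi$ up to a time-integrable error.

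The use of the Lax operator at a complex spectral parameter for low regularity estimates is due to \cite{KT,KVZ,HKV}; see also \cite{Kl} for the Riccati equation with nondecaying data. Our pairing may be viewed as a nonlinear form of the testing by wave packets of \cite{IT}. Theorem \ref{large} rests on the fact that the linearized flow grows more slowly than any power of $t$. For $V=0$ this is due to Shen and Wu \cite{SW}, and its low frequency mechanism goes back to Banica and Vega \cite{BV}. We prove it in the presence of $V$ with a single modified energy.

\begin{remark}
(1) If $\supp\ph\subset\{|\xi|\ge c_0\}$, the proof of Theorem \ref{large}\,(1),\,(2) also applies to the phase function of \cite{KM}. One takes $\rho=\sigma=\delta$, omits the cutoff in \eqref{Adef}, and uses $\chi_1=\chi(3y/c_0)$ in Lemma \ref{linear}. So the theorem of \cite{KM} holds without its smallness assumption.

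(2) The statement one would most like is existence and uniqueness for data of any size, with no condition at the origin, under Assumption \ref{A} alone. We do not prove this. Theorem \ref{main} makes no uniqueness claim, and large data with $\ph(0)\ne0$ or with $1<\rS\le3/2$ remain open.
\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{S2} contains the material common to both proofs. Theorems \ref{main} and \ref{large} are proved in Sections \ref{S3} and \ref{S4}, and Proposition \ref{HJ} in Appendix \ref{app}.

\section{Preliminary materials}\label{S2}
We write $\<f,g\>=\int f\bar g$, and $t$ is always sufficiently large. We use the following standard facts on the Cauchy problem (see \cite{Ca}). The form domain and the domain of $H$ are the algebras $H^1$ and $H^2$. Each datum in $H^1$ gives a unique solution $u\in C(\R;H^1)$, which conserves $\|u\|$ and
$$
E(u)=\tfrac12\|\partial_xu\|^2+\<Vu,u\>+\tfrac\lambda2\|u\|_{L^4}^4 .
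$$
Hence $\sup_t\|u(t)\|_{H^1}$ is bounded in terms of the $H^1$ norm of the datum. If the datum is in $C_0^\infty$, then $u\in C(\R;H^2)\cap C^1(\R;L^2)$ and $x^2u,\,x\partial_xu\in C(\R;L^2)$.

We work in the variables $\tau=\log t$ and $y=x/t$, and a prime denotes $\partial_y$. Put
\begin{gather*}
h=t^{-1/2},\qquad c=(\partial_x\Psi)(t,ty)-y,\qquad P=t\{V(ty)-W(t,ty)\},\qquad\D=\partial_\tau+c\,\partial_y,\\
(\U w)(x)=(it)^{-1/2}e^{i\Psi(t,x)}w(x/t).
\end{gather*}
The operator $\U=\U(t)$ is unitary, and
\begin{equation}\label{dU}
\partial_x\U=\U\{i(y+c)+t^{-1}\partial_y\}.
\end{equation}
By the Hamilton--Jacobi equation, $u=\U w$ solves \eqref{NLS} if and only if
\begin{equation}\label{w}
i(\D+\tfrac12c')w+\tfrac12h^2w''-Pw=F(w).
\end{equation}
Proposition \ref{HJ} and \eqref{beta} give
\begin{equation}\label{cP}
\|\partial_y^kc\|_\infty\lesssim t^{-\rho}\ \ (0\le k<K),\qquad|P|\lesssim t^{-\sigma}\ \text{ for }|y|\ge t^{-\beta},\qquad\|Pw\|\lesssim t\|u\|_{H^1}.
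\end{equation}

We next regularize the profile. Let $j\in C_0^\infty(-1,1)$ be even and nonnegative with $\int j=1$. For $\beta<\gamma\le1/2$, let $J_t$ be convolution with $t^\gamma j(t^\gamma\cdot)$, and set
\begin{equation}\label{Adef}
\ph_t=J_t\big[\chi(t^\beta\cdot/4)\ph\big],\qquad A=e^{-i\lambda|\ph_t|^2\tau}\ph_t .
\end{equation}
Then $\supp A\subset\{|y|\ge3t^{-\beta}\}$, $\|A\|_\infty\le\|\ph\|_\infty$ and $\|A\|\le\|\ph\|$.

\begin{lemma}\label{reg}
Let $0<s\le2$, $\ph\in H^s\cap L^\infty$ and $y\ph\in L^2$. Put $d(t)=t^{-\gamma s}+\|\ph\|_{L^2(|y|\le8t^{-\beta})}$. Then, for $k\ge0$,
\begin{gather}
\label{r1}\|\ph_t-\ph\|+\|(t^{-\gamma}\partial_y)^k\partial_\tau\ph_t\|+\|(t^{-\gamma}\partial_y)^{k+2}\ph_t\|\lesssim d(t),\\
\label{r2}\begin{gathered}|A-\wpp|\lesssim\tau|\ph_t-\ph|,\qquad|\partial_\tau A+iF(A)|\lesssim\tau|\partial_\tau\ph_t|,\\
|A'|\lesssim\tau|\ph_t'|,\qquad|A''|\lesssim\tau^2\big(|\ph_t''|+|\ph_t||\ph_t'|^2\big),\end{gathered}\\
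\label{r3}\|\<y\>(A-\wpp)\|+t^{-1}\|A'\|+t^{-2}\|A''\|\to0\quad\text{as }t\to\infty .
\end{gather}
\end{lemma}

\begin{proof}
The operators $J_t-1$, $(t^{-\gamma}\partial_y)^k(\partial_\tau J_t)$ and $(t^{-\gamma}\partial_y)^{k+2}J_t$ are Fourier multipliers with symbols $O(\min\{1,|t^{-\gamma}\xi|^2\})$. So they map $\ph$ to $O(t^{-\gamma s})$ in $L^2$. The function $(1-\chi(t^\beta\cdot/4))\ph$ and its $\tau$-derivative are $O(d(t))$ in $L^2$. This proves \eqref{r1}, and \eqref{r2} is the chain rule. For \eqref{r3}, note that $d(t)\lesssim t^{-\gamma s}+t^{-\beta/2}$ and $\|\ph_t'\|+\|\ph_t'\|_\infty\lesssim t^\gamma$. The weight is handled by the uniform bound $\|yA\|_{L^2(|y|>L+1)}\lesssim\|y\ph\|_{L^2(|y|>L)}$, $L\ge1$.
\end{proof}

Let now $A$ be any uniformly bounded function satisfying \eqref{r3}, and let $U=\U A$. By \eqref{dU},
\begin{equation}\label{Uup}
\|U-\up\|+\|\partial_xU-i(x/t)\up\|\to0,\qquad\text{and}\quad\|U-\up\|_{H^1}\to0\ \text{ if }\ph\in H^1 .
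\end{equation}
For each large integer $n$ choose a solution $u_n$ of \eqref{NLS} with
\begin{equation}\label{un}
u_n(n)\in C_0^\infty(\R),\qquad\|u_n(n)-U(n)\|_{H^1}\le n^{-2}.
\end{equation}
The sequence $(u_n)$ is bounded in $L^\infty(\R;H^1)$. Both existence results are reduced to a uniform $L^2$ bound by the following lemma.

\begin{lemma}\label{compact}
Suppose that $\|u_n(t)-U(t)\|\le\epsilon(t)$ for $T\le t\le n$, where $T$ and $\epsilon$ do not depend on $n$, and $\epsilon(t)\to0$. Then a subsequence converges weakly in $H^1$, for every $t$, to a solution $u\in C(\R;H^1)$. It satisfies $\|u(t)-U(t)\|\le\epsilon(t)$ for $t\ge T$, and $\|u(t)-U(t)\|_{H^1}\to0$.
\end{lemma}

\begin{proof}
Since $\partial_tu_n$ is bounded in $H^{-1}$, a subsequence converges weakly in $H^1$ for each $t$, hence locally uniformly in $x$. We can then pass to the weak limit in Duhamel's formula. So the limit $u$ is a solution in $C(\R;H^1)$, and the $L^2$ bound is inherited.

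It follows that $\|u(0)\|=\lim_t\|U(t)\|=\|\ph\|=\lim_n\|u_n(0)\|$. Thus $u_n(0)\to u(0)$ in $L^2$, hence in $L^\infty$, and $E(u)\le\liminf E(u_n(n))$. The last two terms of $E$ tend to zero along any family which is bounded in $L^2$ and tends to zero in $L^\infty$. By the inequality $\|f\|_\infty^2\le\|f\|\|\partial_xf\|$, both $u_n(n)$ and $u(t)$ are such families. Therefore
$$
\limsup_{t\to\infty}\|\partial_xu(t)\|^2\le2E(u)\le\|y\ph\|^2=\lim_{t\to\infty}\|\partial_xU(t)\|^2 .
$$
It remains to show that $\<\partial_x(u-U),\partial_xU\>\to0$. By \eqref{dU} and \eqref{r3}, $\U[\chi(\cdot/L)A]$ is small in $H^1$ when $L$ and $t$ are large. The rest of $U$ is bounded in $H^2$ for fixed $L$, and its contribution tends to zero after an integration by parts.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{S3}
We may assume that $0<a:=\|\ph\|_\infty\le1/4$. Define $A$ by \eqref{Adef} with $\gamma=\rho/4$. By Lemma \ref{reg}, \eqref{cP} and the choice of $\theta$,
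\begin{equation}\label{Ab}
\|A-\wpp\|+\|\D A+iF(A)\|+h\|A'\|\lesssim t^{-\theta}.
\end{equation}
In this section $C_0$ denotes \emph{absolute} constants. The constants $C$, and those implied by $\lesssim$ and $O$, may depend on $V$, $\ph$ and the fixed exponents, but not on $t$ or $n$.

\subsection{A corrected mass}
If $w$ solves \eqref{w} and $g=w-A$, the derivative of $\|g\|^2$ contains the term $\int|g|^2\Im(A\bar g)$, which is not controlled by $\|g\|^2$. We shall remove it by a correction.

Fix $t$ and let $w\in H^1$ with $\|w\|\lesssim1$. Put
$$
g=w-A,\qquad\nu=\|g\|+a^{-1}h\|A'\| ,
$$
so that $\nu^2\le2\|g\|^2+Ct^{-\theta}\lesssim1$. We consider an ordinary differential equation and its adjoint,
\begin{equation}\label{ODE}
h\psi'=\X(\psi,w),\qquad-h\eta'=\eta\,\partial_\psi\X(\psi,w)+\bar\alpha e_1 .
\end{equation}
The data, and three auxiliary functions $\psi_0,\eta_0,G$, are as follows.

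\emph{Defocusing case, $\lambda=1$.} Here $\psi=m$ and $\eta$ are scalars, $e_1=1$, and
\begin{gather*}
\X(m,w)=-m+w-\bar wm^2,\qquad G=\bar\eta-\eta m^2,\\
\psi_0=\mu=\frac{2A}{1+\sqrt{1+4|A|^2}},\qquad\eta_0=\frac{\bar\mu}{(1-|\mu|^2)^2},\qquad\bar\alpha=(1+2\bar A\mu)\eta_0 .
\end{gather*}
Note that $A=\mu/(1-|\mu|^2)$.

\emph{Focusing case, $\lambda=-1$.} Here $\psi=(m,\psi_2)^{\rm T}$ is a column, $\eta=(\eta_1,\eta_2)$ is a row, $e_1=(1,0)$, $e_2=(0,1)^{\rm T}$, and
\begin{gather*}
\X(\psi,w)=(Q_w-1)\psi+e_2,\qquad Q_w=\begin{pmatrix}0&w\\-\bar w&0\end{pmatrix},\qquad G=\overline{\eta_1\psi_2}-\eta_2m,\\
\psi_0=\frac{(A,1)^{\rm T}}{1+|A|^2},\qquad\mu=e_1\psi_0,\qquad\eta_0=\frac{\bar\alpha\,(1,A)}{1+|A|^2},\qquad\alpha=\frac{(1+|A|^2)^2}{1-|A|^2}A .
\end{gather*}

In both cases the following properties are checked by substitution.
\begin{itemize}
\item The right sides of \eqref{ODE} vanish at $(\psi,\eta,w)=(\psi_0,\eta_0,A)$, and there $G=A$.
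\item $\Re(\eta\,D_w\X[z])=\Re(z\bar G)$ for complex $z$, where $D_w$ is the real differential.
\item Each of $\alpha$ and $\mu$ is $A$ times a smooth real function of $|A|^2$.
\end{itemize}

\begin{lemma}\label{ode}
The system \eqref{ODE} has a unique solution with $\psi-\psi_0\in H^1$ and $\eta\in H^1$. It satisfies $|\psi|\le1$ and
\begin{gather}
\label{o1}\|\psi-\psi_0\|+h\|\psi'\|\le C_0\nu,\qquad\|\eta-\eta_0\|+\|G-A\|\le C_0a\nu,\\
\label{o2}\|G\|_{L^2(|y|\le t^{-\beta})}\lesssim\exp(-t^{1/4}).
\end{gather}
If $\lambda=-1$, then also $|\eta|\le C_0a$ and $h\|\eta'\|\le C_0a\nu$.
\end{lemma}

\begin{proof}
Let $\Gamma(y,y_1)$ be the propagator of $h\phi'=\partial_\psi\X(\psi,w)\phi$. We first estimate $\psi$ and show that, for a bounded function $\omega\ge1$,
\begin{equation}\label{Gamma}
|\Gamma(y,y_1)|\le\omega(y_1)e^{-(y-y_1)/h}\quad(y\ge y_1),\qquad\|\omega\|_{L^2(\{\omega>3/2\})}\le6\|g\| .
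\end{equation}

Let $\lambda=-1$. Since $Q_w$ is skew-Hermitian, \eqref{Gamma} holds with $\omega=1$. Hence there is a unique bounded solution $\psi$, and $|\psi|\le1$. The first bound in \eqref{o1} follows from Young's inequality and the identities
$$
h(\psi-\psi_0)'=(Q_w-1)(\psi-\psi_0)+Q_g\psi_0-h\psi_0',\qquad h\psi'=(Q_A-1)(\psi-\psi_0)+Q_g\psi .
$$

Let $\lambda=1$. Since $w(-\infty)=0$, a contraction argument near $-\infty$ gives a unique solution with $m(-\infty)=0$. The identity
\begin{equation}\label{disc}
h(1-|m|^2)'=2|m|^2-2(1-|m|^2)\Re(\bar wm)
\end{equation}
shows that it is global and that $|m|<1$. Subtracting $\X(\mu,A)=0$ from the equation gives
$$
hm'=-\{1+\bar A(m+\mu)\}(m-\mu)+g-\bar gm^2 .
$$
Hence $h|m-\mu|'\le-\frac12|m-\mu|+2|g|+h|\mu'|$, and the first bound in \eqref{o1} follows again from Young's inequality. In particular $m\in H^1$, so $\omega:=(1-|m|^2)^{-1}$ is bounded and tends to $1$ at infinity. By \eqref{disc},
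$$
h(\log\omega)'=2\Re(\bar wm)-2(\omega-1)\le2\Re(\bar wm).
$$
Since $\partial_m\X=-1-2\bar wm$, this gives the first bound in \eqref{Gamma}. On the bounded open set $\{\omega>3/2\}$ it also gives
$$
h\omega'\le2\omega(|g|+\tfrac54-\omega)\le2\omega(|g|-\omega/6).
$$
The integral of $\omega'$ over this set is zero, so the second bound in \eqref{Gamma} follows from the Cauchy--Schwarz inequality.

We now treat $\eta$ in both cases. For $f\in L^2$, the equation $-h\eta'=\eta\,\partial_\psi\X+f$ has the unique $H^1$ solution $\eta(y_1)=h^{-1}\int_{y_1}^\infty f(y)\Gamma(y,y_1)\,dy$. Thus
\begin{equation}\label{K}
|\eta|\le\omega\,\mathcal K|f|,\qquad\mathcal Kf(y_1):=h^{-1}\int_{y_1}^\infty e^{-(y-y_1)/h}f(y)\,dy,
\end{equation}
and $\mathcal K$ has norm at most one on $L^2$ and on $L^\infty$. Taking $f=\bar\alpha e_1$ gives $|\eta|\le C_0a\omega$. The difference $\eta-\eta_0$ solves the same equation with
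$$
f=\eta_0\{\partial_\psi\X(\psi,w)-\partial_\psi\X(\psi_0,A)\}+h\eta_0',\qquad\|f\|\le C_0a\nu .
$$
Where $\omega\le3/2$ we estimate $\eta-\eta_0$ by \eqref{K}. Elsewhere we use $|\eta-\eta_0|\le C_0a\omega$ and \eqref{Gamma}. This proves the bound on $\eta-\eta_0$. The bound on $G-A$ follows because $|G-A|\le C_0(|\eta-\eta_0|+a|\psi-\psi_0|)$.

Since $\alpha=0$ for $|y|\le3t^{-\beta}$, \eqref{K} gives $|G|\le C_0a\omega\exp(-2t^{1/2-\beta})$ for $|y|\le t^{-\beta}$. This proves \eqref{o2}. Finally, if $\lambda=-1$, then $\omega=1$ and $-h\eta'=(\eta-\eta_0)(Q_A-1)+\eta Q_g$, which gives the last assertion.
\end{proof}

An integration by parts gives the duality formula
\begin{equation}\label{dual}
\int\bar\alpha\,e_1\phi=\int\eta\,\{h\phi'-\partial_\psi\X(\psi,w)\phi\},\qquad\phi\in H^1 .
\end{equation}
By \eqref{Gamma}, the operator $h\partial_y-\partial_\psi\X:H^1\to L^2$ is invertible. The implicit function theorem therefore shows that $\psi-\psi(-\infty)\in H^1$ depends smoothly on $h>0$ and on $w$, for the $L^2$ topology of $w$. We define
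$$
\Lambda(w)=\Re\int\bar\alpha\,(m-\mu),\qquad\mathcal M=\|w\|^2-\|A\|^2-2\Lambda(w).
$$

\begin{lemma}\label{coercive}
We have $\big|\mathcal M-\|g\|^2\big|\le C_0a\|g\|^2+Ct^{-\theta}$.
\end{lemma}

\begin{proof}
By \eqref{dual}, the derivative of $\Lambda$ in the direction $z$ is $\Re\<z,G\>$. Applying \eqref{o1} at each point of the segment from $A$ to $w$, we obtain
$$
|\Lambda(w)-\Lambda(A)-\Re\<g,A\>|\le C_0a\nu\|g\|,\qquad|\Lambda(A)|\lesssim h\|A'\| .
$$
It remains to use $\|g\|^2=\|w\|^2-\|A\|^2-2\Re\<g,A\>$ and \eqref{Ab}.
\end{proof}

\subsection{Almost conservation}
Let $u_n$ be as in \eqref{un} and let $w=\U^{-1}u_n$. Then $w$ is continuous in time with values in $H^2$, and $C^1$ with values in $L^2$. The next lemma is the key step.

\begin{lemma}\label{key}
We have $|d\mathcal M/d\tau|\le C_0a\|g\|^2+Ct^{-\theta}$.
\end{lemma}

\begin{proof}
Write $X\equiv Y$ if $|X-Y|\le C_0a\nu^2+Ct^{-\theta}$. The functions $w,m,\alpha,\eta,G$ are bounded in $L^2$. By \eqref{Ab}, the functions $hA',h\alpha',h\psi_0',h\eta_0'$ are $O(t^{-\theta})$ in $L^2$.

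\emph{Step 1: removal of the potential.} We use $\frac d{d\tau}\int f=\int(\D f+c'f)$. The norm $\|w\|$ is conserved, and $\frac d{d\tau}\|A\|^2\equiv0$ by \eqref{Ab}. By \eqref{Ab} and the form of $\alpha$ and $\mu$, both $\D\alpha+i\lambda|A|^2\alpha$ and $\D\mu+i\lambda|A|^2\mu$ are $O(t^{-\theta})$ in $L^2$. Hence
$$
\frac{d\Lambda}{d\tau}\equiv\Re\int\bar\alpha\,(\D m+i\lambda|A|^2m).
$$
Apply $\D$ to the first equation in \eqref{ODE}. Since $\partial_\tau h=-h/2$, we get
$$
h(\D\psi)'-\partial_\psi\X\,\D\psi=D_w\X[\D w]+(\tfrac12+c')h\psi' .
$$
So \eqref{dual} gives
$$
\Re\int\bar\alpha\,\D m=\Re\<\D w,G\>+\Re\int(\tfrac12+c')\,\eta\,h\psi' .
$$
In the last integral the part containing $c'$ is $O(t^{-\rho})$. For the other part, \eqref{o1} gives
$$
\int\eta\,h\psi'=\int(\eta-\eta_0)h\psi'+\int\eta_0\,h\psi_0'-\int h\eta_0'(\psi-\psi_0)\equiv0 .
$$
By \eqref{w},
$$
\D w=\N-\tfrac12c'w-iPw,\qquad\N:=\tfrac i2h^2w''-iF(w).
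$$
By \eqref{cP} and \eqref{o2},
$$
|\<c'w,G\>|+|\<Pw,G\>|\lesssim t^{-\rho}+t^{-\sigma}+t\exp(-t^{1/4}).
$$
It therefore remains to prove that
$$
I:=\Re\<\N,G\>+\Re\int i\lambda|A|^2\bar\alpha m\equiv0 .
$$

\emph{Step 2: the defocusing case.} Let $\mathcal L=h\partial_y+1+2\bar wm$. The equation for $m$ gives
\begin{align*}
\mathcal Lw'&=hw''+w'+2\bar ww'm,&\mathcal L(\bar w'm^2)&=h\bar w''m^2-\bar w'm^2+2w\bar w'm,\\
\mathcal Lm'&=w'-\bar w'm^2,&\mathcal L(|w|^2m)&=h(|w|^2)'m+|w|^2(w+\bar wm^2).
\end{align*}
Combining these, we obtain the Lax identity in Riccati form:
$$
\tfrac i2\,\mathcal L\big(hw'-hm'+h\bar w'm^2-2|w|^2m\big)=\N-\overline\N m^2=D_w\X[\N].
$$
By \eqref{dual},
$$
I=\Re\frac i2\int\bar\alpha\,\big\{h(w-m)'+h\bar w'm^2-2(|w|^2-|A|^2)m\big\}.
$$
The first term is $O(t^{-\theta})$ after an integration by parts. For the second, \eqref{o1} and $|m|\le1$ give
$$
\int\bar\alpha\,h\bar w'm^2=\int\bar\alpha\,h\bar A'm^2-\int\bar g\,(h\bar\alpha'm^2+2\bar\alpha m\,hm')\equiv0 .
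$$
In the third we may replace $m$ by $m-\mu$, because $\bar\alpha\mu$ is real. Since $|m-\mu|\le2$, the result is at most
$$
C_0a\int(|g|^2+2a|g|)\,|m-\mu|\le C_0a\nu^2 .
$$

\emph{Step 3: the focusing case.} Now the Lax identity reads
$$
Q_\N=hB'-[Q_w,B],\qquad B:=\frac i2\begin{pmatrix}|w|^2&hw'\\h\bar w'&-|w|^2\end{pmatrix}.
$$
It implies $h(B\psi)'-(Q_w-1)B\psi=Q_\N\psi+Be_2$. By \eqref{dual},
$$
\Re\<\N,G\>=\Re\int(\bar\alpha e_1B\psi-\eta Be_2)=\Re\frac i2\int\big\{hw'(\bar\alpha\psi_2-\eta_1)+|w|^2(\bar\alpha m+\eta_2)\big\}.
$$
By \eqref{ODE} we also have $h(\eta\psi)'=\eta_2-\bar\alpha m$. Therefore
$$
I=\Re\frac i2\int\big\{hw'(\bar\alpha\psi_2-\eta_1)+(|w|^2-|A|^2)(\bar\alpha m+\eta_2)+|A|^2h(\eta\psi)'\big\}.
$$
In the first term write $w'=A'+g'$. The part with $A'$ is $O(t^{-\theta})$. The other part is at most $\|g\|\,h\|(\bar\alpha\psi_2-\eta_1)'\|\le C_0a\nu^2$. In the second term we may subtract the real function $2\bar\alpha\mu=\bar\alpha\mu+\eta_0e_2$ from $\bar\alpha m+\eta_2$. The difference is at most $C_0a$ in $L^\infty$ and $C_0a\nu$ in $L^2$, so this term is at most $C_0a\nu^2$, as in Step 2. The third term is $O(t^{-\theta})$ after an integration by parts.
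\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_0$ be the larger of the constants in Lemmas \ref{coercive} and \ref{key}, and take $\ep_0=\min\{1/4,1/(4C_0)\}$. Then $C_0a\le\theta/4\le1/2$, and the two lemmas give
$$
\|g\|^2\le2|\mathcal M|+Ct^{-\theta},\qquad\Big|\frac{d\mathcal M}{d\tau}\Big|\le\frac\theta2|\mathcal M|+Ce^{-\theta\tau}.
$$
At $t=n$ we have $|\mathcal M|\lesssim n^{-\theta}$, by \eqref{un} and Lemma \ref{coercive}. Gronwall's inequality, applied backward in time, yields
$$
|\mathcal M(t)|\lesssim(n/t)^{\theta/2}n^{-\theta}+\int_\tau^\infty e^{\theta(\tau_1-\tau)/2}e^{-\theta\tau_1}\,d\tau_1\lesssim t^{-\theta},\qquad T\le t\le n,
$$
with $T$ independent of $n$. Thus $\|u_n(t)-\U A(t)\|\lesssim t^{-\theta/2}$. The theorem follows from Lemma \ref{compact}, \eqref{Uup} and \eqref{Ab}.
\end{proof}

\section{The proof of Theorem \ref{large}}\label{S4}
\subsection{Approximate solutions}
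For a function $A$ we denote its error in \eqref{w} by
$$
R=i(\D+\tfrac12c')A+\tfrac12h^2A''-PA-F(A).
$$

\begin{lemma}\label{approx}
Under the hypotheses of Theorem \ref{large}\,{\rm(1)} or {\rm(3)}, there is a uniformly bounded function $A$, supported in $\{|y|\ge2t^{-\beta}\}$, which satisfies \eqref{r3} and
\begin{gather}
\label{a1}h\|A'\|_\infty+h^2\|A''\|_\infty+\|\D A+iF(A)\|_\infty\to0,\\
\label{a2}\|R\|\lesssim t^{-\delta}\tau^2,\qquad\|A-\wpp\|\lesssim t^{-\min\{\delta,\rho\}}\tau .
\end{gather}
Under the hypotheses of {\rm(2)}, $U=\U A$ also satisfies
\begin{equation}\label{a3}
\|\U R\|_{H^1}+\|U-\up\|_{H^1}\lesssim t^{-\delta}\tau^2,\qquad\|U\|_{W^{1,\infty}}^2+\|U\partial_tU\|_\infty\lesssim t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma \ref{reg} with $\gamma=1/2$ and $s=2\delta$. The vanishing condition on $\ph$ gives $d(t)\lesssim t^{-\delta}\le h$, and so $\|\ph_t'\|\lesssim\|\ph'\|+h^{-1}d(t)\lesssim1$. By \eqref{r1} and the Gagliardo--Nirenberg inequalities,
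\begin{equation}\label{GN}
h^2\|\ph_t'\|_{L^4}^2\lesssim h^2\|\ph_t\|_\infty\|\ph_t''\|\lesssim t^{-\delta},\qquad h\|\ph_t'\|_\infty+h^2\|\ph_t''\|_\infty+\|\partial_\tau\ph_t\|_\infty\lesssim h^{1/2}.
\end{equation}

In case (1) we define $A$ by \eqref{Adef}. Since $\rho,\sigma\ge\delta>1/2$, the bounds \eqref{a1} and \eqref{a2} follow from \eqref{cP}, \eqref{r1}, \eqref{r2} and \eqref{GN}.

In case (3) the terms containing $c$ decay too slowly, and we remove them by transport. Let $X$ solve $X(\tau,\xi)=\xi-\int_\tau^\infty c(\tau_1,X(\tau_1,\xi))\,d\tau_1$. By \eqref{cP}, $\partial_\xi^k(X-\xi)=O(t^{-\rho})$ for $k\le3$. Define
\begin{equation}\label{refined}
A(\tau,X(\tau,\xi))=X_\xi^{-1/2}e^{-i\lambda|\ph_t(\xi)|^2\Theta}\ph_t(\xi),\qquad\Theta=\tau-\int_\tau^\infty(X_\xi^{-1}-1)\,d\tau_1 .
\end{equation}
The refined profile in Theorem \ref{large}\,(3) is $\U A$. Since $\beta<\rho$, the support condition holds. In these coordinates $\D$ is $\partial_\tau$ at fixed $\xi$. Moreover $\partial_\tau X_\xi=c'X_\xi$ and $|\ph_t|^2\partial_\tau\Theta=|A|^2$. Hence
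$$
|(\D+\tfrac12c')A+iF(A)|\lesssim\tau|\partial_\tau\ph_t(\xi)| .
$$
Since $\partial_\xi^k(\Theta-\tau)=O(t^{-\rho})$ for $k\le2$, the bounds on $A'$ and $A''$ in \eqref{r2} persist, up to terms $O(\tau(|\ph_t|+|\ph_t'|))$. Also $A$ differs from the function \eqref{Adef} by $O(t^{-\rho}\tau)$ in $L^2$, and has the same uniform tail bound. Now \eqref{r3}, \eqref{a1} and \eqref{a2} follow as before.

In case (2), we have $yJ_tf=J_t(yf)+h\widetilde J_tf$, where $\widetilde J_t$ is built from the kernel $yj(y)$, which has mean zero. So \eqref{r1} also holds for $y\ph_t$ and $y\ph$, and $\|\<y\>\ph_t\|_{H^1}\lesssim1$. Thus \eqref{a2} holds with the weight $\<y\>$. A further derivative of $R$ costs at most a factor $\tau/h$ unless it falls on $P$, and $h^2|P'|\lesssim t^{-\sigma}$ on $\supp A$. Hence $h^2\|R'\|\lesssim t^{-\delta}\tau^2$, and \eqref{dU} gives the first bound in \eqref{a3}. The second follows from \eqref{dU}, \eqref{GN}, the bounds $\|\<y\>A\|_\infty\lesssim1$ and $|\partial_t\Psi|\lesssim\<x/t\>^2$, and the formula
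\[
\partial_tU=i(\partial_t\Psi)U+t^{-1}\U(\partial_\tau A-yA'-\tfrac12A).\qedhere
\]
\end{proof}

\subsection{Energy estimates}
Let $A$ be as in Lemma \ref{approx}, and fix $a>0$ with $\|A\|_\infty\le a$. Put $M=-\frac12h^2\partial_y^2$, so that $\partial_\tau M=-M$. The linearization of \eqref{w} at $A$ is
\begin{equation}\label{lin}
i(\D+\tfrac12c')g-Mg-Pg=\lambda|A|^2g+2\lambda A\Re(\bar Ag)+f .
\end{equation}

\begin{lemma}\label{linear}
For every $\ep>0$ there are $C_\ep$ and $\tau_\ep$ such that the following holds. If $g$ solves \eqref{lin}, $\U g$ is continuous with values in $H^1$, and $f\in L^1_{\rm loc}L^2$, then
$$
e^{\ep\tau}\|g(\tau)\|\le C_\ep\Big(e^{\ep\tau_2}\|g(\tau_2)\|+\int_\tau^{\tau_2}e^{\ep\tau_1}\|f(\tau_1)\|\,d\tau_1\Big),\qquad\tau_\ep\le\tau\le\tau_2 .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: symbols.} Let $\mathcal S$ be the class of real $b\in C^\infty[0,\infty)$ with $b(\zeta)=b_0+b_1/\zeta$ for large $\zeta$. For such $b$, the operator $b(M)-b_0$ is convolution with $h^{-1}k(\cdot/h)$, where $k$ is real and $k,yk,yk'\in L^1$. Young's inequality gives the operator bounds on $L^2$
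\begin{equation}\label{comm}
\|[b(M),\phi]\|\lesssim h\|\phi'\|_\infty,\qquad\|[b(M),c\,\partial_y]\|\lesssim\|c'\|_\infty .
\end{equation}
Choose $r\in\mathcal S$ with $r\ge-1/(4a^2)$, $r(0)>2a^2/\ep^2$ and $r(\zeta)=\lambda/\zeta$ for large $\zeta$. Consider the quadratic form in $(x_1,x_2)\in\R^2$
\begin{equation}\label{form}
(\ep+\kappa)\{a^{-2}(x_1^2+x_2^2)+2rx_1^2\}-2\zeta r_\zeta\,x_1^2+4(\zeta r-\lambda)x_1x_2 .
\end{equation}
The expression in braces is at least $(x_1^2+x_2^2)/(2a^2)$. With $\kappa=0$, the form is positive definite for $\zeta$ near $0$ and for large $\zeta$. We can therefore choose $0\le\kappa\in C_0^\infty(0,\infty)$ which makes it nonnegative for all $\zeta\ge0$. Set
$$
p(\zeta)=\exp\int_\zeta^\infty\kappa(\zeta_1)\frac{d\zeta_1}{\zeta_1},\qquad q=pr .
$$
Then $p,q\in\mathcal S$, $p\ge1$ and $-\zeta p_\zeta=\kappa p$.

\emph{Step 2: the modified energy.} Below, symbols are evaluated at $\zeta=M$, and $o(1)$ refers to $t\to\infty$. Let $\chi_1=\chi(t^\beta y)$, which equals $1$ on $\supp A$. Put $\tilde g=\chi_1g$ and $z=\bar Ag=z_1+iz_2$, with $z_1,z_2$ real. Define
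$$
\E=\|g\|^2+\<(p-1)\tilde g,\tilde g\>+2\<qz_1,z_1\> .
$$
By \eqref{comm} and \eqref{a1}, every $b\in\mathcal S$ satisfies
\begin{equation}\label{bz}
\|bz_1\|^2+\|bz_2\|^2=\|b\bar A\tilde g\|^2\le a^2\|b\tilde g\|^2+o(1)\|g\|^2 .
\end{equation}
Taking $b=\sqrt p$ shows that $(\frac12-o(1))\|g\|^2\le\E\le C_\ep\|g\|^2$.

\emph{Step 3: its derivative.} Since $H$ is self-adjoint,
$$
\frac d{d\tau}\|g\|^2=-4\lambda\<z_1,z_2\>+2\Im\<f,g\> .
$$
Multiply \eqref{lin} by $\chi_1$ and by $\bar A$, and use $[M,\phi]g=-h^2(\phi'g)'+\frac12h^2\phi''g$. By \eqref{cP}, \eqref{a1} and $\beta<\rho/4$, we obtain
\begin{align*}
(\D+iM)\tilde g&=-i\lambda|A|^2\tilde g-2i\lambda Az_1+(\partial_\tau\chi_1)g+f_1,\\
(\D+iM)z&=-2i\lambda|A|^2z_1+f_2,
\end{align*}
where $\|(1+M)^{-1}f_j\|\le o(1)\|g\|+C\|f\|$. In particular $\D z_1=Mz_2+\Re f_2$.

The operators $p-1$ and $q$ are bounded operators times $(1+M)^{-1}$, so these equations justify differentiating $\E$. By \eqref{comm}, the transport terms and the term $-i\lambda|A|^2\tilde g$ contribute $o(1)\|g\|^2$. The term $-2i\lambda Az_1$ contributes $-4\lambda\<(p-1)z_1,z_2\>+o(1)\|g\|^2$.

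The moving cutoff has a good sign. Indeed, $\chi_1\partial_\tau\chi_1$ is a fixed nonnegative $C_0^\infty$ function of $t^\beta y$, so its square root $\vartheta$ is Lipschitz with constant $O(t^\beta)$. By \eqref{comm} and $p\ge1$,
$$
2\Re\<(p-1)(\partial_\tau\chi_1)g,\chi_1g\>\ge2\<(p-1)\vartheta g,\vartheta g\>-o(1)\|g\|^2\ge-o(1)\|g\|^2 .
$$
Collecting the terms and using $\|g\|\ge\|\tilde g\|$, we find
\begin{align*}
\frac{d\E}{d\tau}+\ep\E\ge{}&\<(\ep+\kappa)p\,\tilde g,\tilde g\>+2\<(\ep q-\zeta q_\zeta)z_1,z_1\>+4\<(\zeta q-\lambda p)z_1,z_2\>\\
&-o(1)\|g\|^2-C_\ep\|f\|\|g\| .
\end{align*}
Apply \eqref{bz} with $b=\sqrt{(\ep+\kappa)p}$ to the first term. Up to $o(1)\|g\|^2$, the first line on the right is then bounded below by a form in $(z_1,z_2)$ whose symbol is $p$ times \eqref{form}. By Plancherel's theorem this form is nonnegative. Hence $d\E/d\tau\ge-2\ep\E-C_\ep\|f\|\E^{1/2}$ for large $\tau$, and integration proves the lemma.
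\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $U=\U A$, let $u$ be any $H^1$ solution, and put $v=u-U=\U g$. Then $g$ solves \eqref{lin} with
\begin{equation}\label{f}
f=\lambda(2A|g|^2+\bar Ag^2+|g|^2g)-R,\qquad\|f\|\lesssim\ell\|g\|+\|R\|,
\end{equation}
where $\ell=\|g\|_\infty+\|g\|_\infty^2$ and $\|g\|_\infty=t^{1/2}\|v\|_\infty$. Since $u$ and $U$ are bounded and $V\in L^2+L^\infty$,
$$
\|(i\partial_t-H_0)v\|\lesssim\|v\|+\|v\|_\infty+t^{-1}\|R\| .
$$
We use the free Strichartz estimate $\|e^{-itH_0}\phi\|_{L^4_tL^\infty_x}\lesssim\|\phi\|$ (see \cite{Ca}) on intervals short enough to absorb the term $\|v\|_\infty$. This gives $\|v\|_{L^4(I;L^\infty)}\lesssim\sup_I(\|v\|+t^{-1}\|R\|)$ whenever $|I|\le1$. Summing over unit intervals, we obtain for $1/2<\delta'<\delta$ the implication
\begin{equation}\label{ell}
\|v(t)\|\le t^{-\delta'}\ \text{ on }[t_0,t_1]\quad\Longrightarrow\quad\int_{t_0}^{t_1}\ell\,\frac{dt}t\lesssim t_0^{1/2-\delta'} .
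\end{equation}
The constant depends on $u$ only through $\sup_t\|u(t)\|_{H^1}$.

\emph{Existence.} Take $u=u_n$ as in \eqref{un}, and suppose that $\|v(t)\|\le t^{-\delta'}$ on $[t_0,n]$. Lemma \ref{linear} with $\ep=1/4$, together with \eqref{a2}, \eqref{f}, \eqref{ell} and Gronwall's inequality, gives
\begin{equation}\label{vn}
\|v(t)\|\le Ct^{-\delta}\tau^2,\qquad t_0\le t\le n,
\end{equation}
with $C$ independent of $t_0$ and $n$. This improves the supposed bound if $t_0\ge T$, for a large $T$ independent of $n$. By continuity, \eqref{vn} holds on $[T,n]$. Lemma \ref{compact}, \eqref{Uup} and \eqref{a2} now give the solutions in (1) and (3).

\emph{Uniqueness.} Let $u^{(1)}$ and $u^{(2)}$ be solutions with $\|u^{(j)}-U\|=O(t^{-\delta'})$ for some $\delta'>1/2$. In case (1) this is equivalent to the stated condition, by \eqref{a2}. After decreasing $\delta'$, \eqref{ell} shows that the corresponding functions $\ell_1,\ell_2$ are integrable in $\tau$. The difference $g=\U^{-1}(u^{(1)}-u^{(2)})$ solves \eqref{lin} with $\|f\|\lesssim(\ell_1+\ell_2)\|g\|$. Lemma \ref{linear} and Gronwall's inequality give $t^{1/4}\|g(t)\|\lesssim t_1^{1/4-\delta'}$ for all $t_1\ge t$. So the two solutions agree for large $t$, and hence for all $t$.

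\emph{The rate in $H^1$.} Assume the hypotheses of (2), and again let $v=u_n-U$. Then
$$
i\partial_tv=(H+L)v+t^{-1}\U f,\qquad Lv:=\lambda(2|U|^2v+U^2\bar v).
$$
The real-linear operator $L$ is symmetric for $\Re\<\cdot,\cdot\>$. Hence $\mathcal H=\Re\<(H+L)v,v\>$ satisfies
$$
\frac{d\mathcal H}{dt}=\Re\<(\partial_tL)v,v\>+2t^{-1}\Re\<(H+L)v,-i\U f\> .
$$
By \eqref{a3} and \eqref{f}, $\|\U f\|_{H^1}\lesssim\ell\|v\|_{H^1}+t^{-\delta}\tau^2$, and therefore
$$
t\,|d\mathcal H/dt|\lesssim\|v\|^2+\ell\|v\|_{H^1}^2+t^{-\delta}\tau^2\|v\|_{H^1}.
$$
Also $\|v\|_{H^1}^2\lesssim|\mathcal H|+\|v\|^2$. Let $S(t)=\sup_{[t,n]}\|v\|_{H^1}$. Integrating from $t$ to $n$ and using \eqref{un}, \eqref{ell} and \eqref{vn}, we get
$$
S^2\lesssim t^{-2\delta}\tau^4+t^{1/2-\delta'}S^2+t^{-\delta}\tau^2S .
$$
Thus $S\lesssim t^{-\delta}\tau^2$ for large $t$, uniformly in $n$. This bound passes to the weak limit, and \eqref{a3} completes the proof.
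\end{proof}

\appendix
\section{The proof of Proposition \ref{HJ}}\label{app}
By \eqref{beta}, there is $\rho_1>\rho$ such that $|\partial_x^kW|\lesssim t^{-\rho_1-k}$ for $k\le K$. Let $x(t,\xi)$ solve $\ddot x=-(\partial_xW)(t,x)$ with $x(T_1)=T_1\xi$ and $\dot x(T_1)=\xi$. The functions $Y=x/t$ and $Z=t\dot x-x$ satisfy
$$
Y=\xi+\int_{T_1}^tt_1^{-2}Z\,dt_1,\qquad Z=-\int_{T_1}^tt_1(\partial_xW)(t_1,t_1Y)\,dt_1 .
$$
The function $y\mapsto t(\partial_xW)(t,ty)$ and its first $K-1$ derivatives are $O(t^{-\rho_1})$. Since $\rho\le1$, we have $\int_{T_1}^tt_1^{-\rho_1}dt_1\lesssim t^{1-\rho}$, uniformly in $T_1\ge1$. Thus $|Z|\lesssim t^{1-\rho}$.

As long as $|Y_\xi|\le2$, we also get $|Z_\xi|\lesssim t^{1-\rho}$ and $|Y_\xi-1|\lesssim T_1^{-\rho}$. For large $T_1$, continuity therefore gives $|Y_\xi-1|\le1/2$ for all $t\ge T_1$. For $2\le k\le K-1$, the derivative $\partial_\xi^kY$ enters the differentiated equations linearly, with the same small factor $T_1^{-\rho}$. By induction, $|\partial_\xi^kY|\lesssim1$ and $|\partial_\xi^kZ|\lesssim t^{1-\rho}$.

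In particular $\xi\mapsto x(t,\xi)$ is a diffeomorphism of $\R$ for every $t\ge T_1$. The method of characteristics gives a global solution $\Psi$ of the Hamilton--Jacobi equation with $\Psi(T_1,x)=x^2/(2T_1)$, and
$$
(\partial_x\Psi)(t,tY)-Y=\dot x-x/t=Z/t .
$$
Composing with the inverse of $\xi\mapsto Y$, we see that $(\partial_x\Psi)(t,ty)-y$ and its first $K-1$ derivatives in $y$ are $O(t^{-\rho})$. This is the required estimate.\qed

\begin{thebibliography}{99}
\bibitem{BV} V. Banica and L. Vega, \emph{Scattering for 1D cubic NLS and singular vortex dynamics}, J. Eur. Math. Soc. 14 (2012), 209--253.
\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.
\bibitem{CP} G. Chen and F. Pusateri, \emph{The 1-dimensional nonlinear Schr\"odinger equation with a weighted $L^1$ potential}, Anal. PDE 15 (2022), 937--982.
\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.
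\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, \emph{The nonlinear Schr\"odinger equation with a potential}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1477--1530.
\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c san, \emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi 12 (2024).
\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Domain and range of the modified wave operator for Schr\"odinger equations with a critical nonlinearity}, Comm. Math. Phys. 267 (2006), 477--492.
\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity 28 (2015), 2661--2675.
\bibitem{KM0} M. Kawamoto and H. Mizutani, \emph{Modified scattering for nonlinear Schr\"odinger equations with long-range potentials}, arXiv:2308.13254.
\bibitem{KM} M. Kawamoto and H. Mizutani, \emph{Modified scattering for the cubic nonlinear Schr\"odinger equation with long-range potentials in one space dimension}, arXiv:2412.16872.
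\bibitem{KM2} M. Kawamoto and H. Mizutani, \emph{Modified wave operators for the defocusing cubic nonlinear Schr\"odinger equation in one space dimension with large scattering data}, arXiv:2506.01871.
\bibitem{KVZ} R. Killip, M. Vi\c san and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.
\bibitem{Kl} F. Klaus, \emph{Global well-posedness of defocusing cubic NLS in $M^{\infty,1}(\R)$}, arXiv:2609.29147.
\bibitem{KT} H. Koch and D. Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018), 3207--3313.
\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. 139 (1991), 479--493.
\bibitem{SW} J. Shen and Y. Wu, \emph{Modified wave operators for the critical long-range nonlinear Schr\"odinger equation}, arXiv:2611.31754.
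\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Soviet Phys. JETP 34 (1972), 62--69.
\end{thebibliography}

\end{document}
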